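\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Red}{\mathrm{R}}
\newcommand{\Mb}{\overline{\mathrm{M}}_i}
\newcommand{\Pb}{\overline{\Pi}_i}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
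\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\spn}{span}

\title{An Isomorphic Hadwiger Theorem for Minkowski Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every continuous, translation invariant, even Minkowski valuation of degree $1\le i\le n-1$ that commutes with rotations is shown to lie between $1/6$ and $8/\pi$ times a non-negative combination of two classical operators, the projection body map and the even mean section operator. Consequently, the affine quermassintegrals control the polar volume of all such valuations up to an absolute constant, with no assumption on the Crofton distribution. Without assuming evenness, projection body maps and mean section operators are characterized by having lower dimensional images. Finally, all Minkowski valuations with unbounded volume product are determined. They exist precisely in the degrees $i\le n/2$ and are never even, which answers two questions of Hofst\"atter, Kniefacz, and Schuster.
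\end{abstract}

\maketitle

\section{Introduction}

By Hadwiger's theorem, a continuous and rigid motion invariant real valuation of degree $i$ on the space $\K^n$ of convex bodies in $\R^n$ is a multiple of the intrinsic volume $V_i$. Since the work of Schneider \cite{Sch74a} and Ludwig \cite{Lud02,Lud05}, counterparts of this result have been sought for \emph{Minkowski valuations}, that is, maps $\Phi:\K^n\to\K^n$ with
\[
\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)
\]
whenever $K\cup L$ is convex. Throughout, $n\ge3$ and $1\le i\le n-1$, and $\MVal_i$ denotes the cone of continuous, translation invariant, $\SO(n)$ equivariant Minkowski valuations which are homogeneous of degree $i$.

Ludwig proved that compatibility with all volume preserving linear maps leaves only the multiples of the difference body map and of the projection body map. The cones $\MVal_i$, on the other hand, are infinite dimensional. Their elements admit convolution representations \cite{Kid06,Schu07,SW18,Dor17,HKS}, but these do not say which kernels produce convex bodies. The even elements of $\MVal_{n-1}$ were classified by Schuster \cite{Schu07}, and the weakly monotone elements of $\MVal_1$ by Kiderlen \cite{Kid06}. That the general case is more complicated was shown by Dorrek \cite{Dor17}, who found even elements of $\MVal_1$ that do not preserve inclusion. The problem of describing $\MVal_i$ is recorded as open in \cite{HKS}.

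The main result of this article is that, up to an absolute constant, the even part of $\MVal_i$ has only two generators. Write $h(K,\cdot)$ for the support function of $K$, $B^n$ for the unit ball, and $\kappa_n$ for its volume. The generators are given, for $u\in\S^{n-1}$, by
\[
h(\Mb K,u)=\frac1{\kappa_i}\int_{F\ni u}V_i(K|F)\,dF,\qquad
h(\Pb K,u)=\frac1{\kappa_i}\int_{F\subseteq u^\perp}V_i(K|F)\,dF,
\]
where we integrate with respect to the invariant probability measures on the indicated subsets of the Grassmannian $\Gr_{i,n}$. Both maps are monotone and fix $B^n$. The second is the projection body map of order $i$. The first is a multiple of the even part of the \emph{mean section operator} $\M_k\in\MVal_i$ of Goodey and Weil (see \cite{GW92,Goo98,BOS}),
\[
h(\M_kK,u)=\int h(\J(K\cap F),u)\,dF,\qquad k=n+1-i.
\]
Here the integral extends over the affine $k$-flats meeting $K$, and $\J K=K-s(K)$, where $s(K)$ is the Steiner point. In particular, $\M_n=\J$ and $\overline{\mathrm M}_1K=\frac12(K-K)$. The letter $k$ always stands for $n+1-i$.

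Let $\Phi\in\MVal_i$ and let $Q$ be an $i$-dimensional convex body in some $F\in\Gr_{i,n}$. We put
\begin{equation}\label{eq:ab}
a(\Phi)=\frac{h(\Phi Q,u)}{h(\Mb Q,u)},\qquad b(\Phi)=\frac{h(\Phi Q,w)}{h(\Pb Q,w)},
\end{equation}
where $u\in F$ and $w\in F^\perp$ are unit vectors. These numbers are non-negative and independent of the choices made (Lemma~\ref{lem:klain}). The even part of $\Phi$ is $\Phi^+K=\frac12(\Phi K-\Phi K)$, so that $\Phi^+=\Phi$ if $\Phi$ is even.

\begin{thmintro}\label{thm:A}
Suppose that $\Phi\in\MVal_i$, and let $a=a(\Phi)$ and $b=b(\Phi)$. For every $K\in\K^n$,
\begin{equation}\label{eq:A}
a\,\Mb K\ \cup\ \frac b5\,\Pb K\ \subseteq\ \Phi^+K\ \subseteq\ a\,\Mb K+\frac{8b}{\pi}\,\Pb K.
\end{equation}
In particular,
\[
\frac16\big(a\,\Mb K+b\,\Pb K\big)\ \subseteq\ \Phi^+K\ \subseteq\ \frac8\pi\big(a\,\Mb K+b\,\Pb K\big).
\]
\end{thmintro}

The constants depend neither on $\Phi$ nor on the dimension or the degree, and no smoothness, positivity, or monotonicity is assumed. Thus two widths of the image of a single cube determine every width of every image up to a factor of $16$. It also follows that Dorrek's phenomenon is of bounded size: every even $\Phi\in\MVal_i$ satisfies $\Phi K\subseteq16\,\Phi L$ whenever $K\subseteq L$.

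When $a$ or $b$ vanishes, the odd part of $\Phi$ can be identified as well. We write $-\Phi$ for the map $K\mapsto-\Phi K$.

\begin{thmintro}\label{thm:B}
Suppose that $\Phi\in\MVal_i$.
\begin{enumerate}
\item[(i)] If $b(\Phi)=0$, then $\Phi=p\,\M_k+q\,(-\M_k)$ for some $p,q\ge0$.
\item[(ii)] If $a(\Phi)=0$, then $\Phi=b(\Phi)\,\Pb$.
\item[(iii)] Otherwise, there are $c,C>0$, depending on $\Phi$, such that
\[
c\,V_i(K)B^n\subseteq\Phi K\subseteq C\,V_i(K)B^n,\qquad K\in\K^n.
\]
\end{enumerate}
Hence, the maps in {\rm(i)} and {\rm(ii)} are the only elements of $\MVal_i$ that send some body of dimension at least $i$ to a body with empty interior.
\end{thmintro}

The closest earlier results of this kind concern the extreme degrees. Schneider \cite{Sch74a} characterized the combinations of $\J$ and $-\J$ in $\MVal_1$ by having a segment in their range, and Schuster \cite{Schu07} characterized the projection body map among the even elements of $\MVal_{n-1}$ by having a polytope in its range.

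Our motivation comes from isoperimetric problems. Let $\vr(K)=(V_n(K)/\kappa_n)^{1/n}$ denote the volume radius. Confirming a conjecture of Lutwak, Milman and Yehudayoff \cite{MY} proved that the \emph{affine quermassintegrals}
\[
A_{n-i}(K)=\frac{\kappa_n}{\kappa_i}\Big(\int_{\Gr_{i,n}}V_i(K|F)^{-n}\,dF\Big)^{-1/n}
\]
satisfy $A_{n-i}(K)\ge\kappa_n\vr(K)^i$. Hofst\"atter, Kniefacz, and Schuster \cite{HKS} showed that the polar body $\Phi^\circ K$ of $\Phi K$ satisfies $\vr(\Phi^\circ K)^{-1}\ge A_{n-i}(K)/\kappa_n$, provided that $\Phi\in\MVal_i$ is even, fixes $B^n$, and has a \emph{non-negative} spherical Crofton distribution. For the volume of $\Phi K$ itself, the model case is Petty's conjecture on projection bodies, for which proofs have recently appeared in \cite{CFLXX,OAI}; see \cite{OMS} for the corresponding problems in $\MVal_i$. At the price of an absolute constant, Theorem~\ref{thm:A} gives both types of inequalities without any positivity assumption.

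\begin{corintro}\label{cor:C}
Suppose that $\Phi\in\MVal_i$ satisfies $\Phi B^n=B^n$ and that $K\in\K^n$ has non-empty interior. Then
\[
\vr(\Phi K)\ \ge\ \frac{A_{n-i}(K)}{24\,\kappa_n}\ \ge\ \frac1{24}\vr(K)^i.
\]
If $\Phi$ is even, then also
\[
\vr(\Phi^\circ K)^{-1}\ \ge\ \frac{A_{n-i}(K)}{6\,\kappa_n}\ \ge\ \frac16\vr(K)^i.
\]
\end{corintro}

Evenness cannot be dropped from the second statement. Indeed, Hofst\"atter and Schuster \cite{HS} found that the volume product
\[
\mathcal P_\Phi(K)=V_n(\Phi^\circ K)\,V_n(K)^i,
\]
considered on bodies with non-empty interior, is unbounded for $\Phi=\J$. In \cite[Sec.~5]{HKS}, it is asked whether this can also happen in a degree $i\ge2$, or for an even valuation of degree one. A sufficient condition for the existence of maximizers is given there as well. Our last result answers both questions and decides the existence of maximizers in all but one borderline case.

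\begin{thmintro}\label{thm:D}
Suppose that $\Phi\in\MVal_i$ is not identically $\{0\}$.
\begin{enumerate}
\item[(i)] $\mathcal P_\Phi$ is unbounded if and only if $i\le n/2$ and $\Phi$ is a multiple of $\M_k$ or $-\M_k$.
\item[(ii)] If $i=1$ and $\Phi=p\,\J+q\,(-\J)$ with distinct $p,q>0$, then $\mathcal P_\Phi$ is bounded but has no maximizer.
\item[(iii)] In all other cases $\mathcal P_\Phi$ has a maximizer, except possibly when $n=2i-1$ and $\Phi$ is a multiple of $\M_k$ or $-\M_k$.
\end{enumerate}
\end{thmintro}

By the perturbation argument from \cite[Sec.~5]{HKS}, it follows that for every $i\le n/2$ and small $\lambda>0$, the volume product of $\M_k+\lambda\Pb$ has maximizers, none of which is a ball.

The proof of Theorem~\ref{thm:A} builds on the description of zonal valuations by Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO}, which followed work of Knoerr \cite{Kno}. The use of cones of revolution as test bodies is taken from these papers and from \cite{Dor17}. We first embed $\MVal_i$ into the cone of Minkowski endomorphisms of $\R^k$ in a way that preserves and reflects inclusion. We then show that every even endomorphism, monotone or not, is monotone along one particular family of double cones. This suffices for a Tauberian argument with dimension-free constants. We have not tried to optimize these constants. In particular, we obtain neither an exact description of $\MVal_i$ nor the sharp form of Corollary~\ref{cor:C}.

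\section{Background material on zonal valuations}

This section collects the results that we use without proof. Our general reference for convex bodies and mixed volumes is \cite{Sch14}.

If $h(K,\cdot)$ is differentiable at $u$, which is the case for almost all $u$, then $x(K,u)=\nabla h(K,u)$ is the unique point of $K$ with outer normal $u$. With $G$ a standard Gaussian vector in $\R^n$,
\begin{equation}\label{eq:steiner}
s(K)=\E\,x(K,G).
\end{equation}
The Steiner point is continuous, lies in the relative interior of $K$, and does not depend on the ambient space.

Fix $e\in\S^{n-1}$ and let $D=B^n\cap e^\perp$. We denote by $\Val_i$ the space of continuous, translation invariant real valuations of degree $i$, and call $\varphi\in\Val_i$ \emph{zonal} if it is invariant under the rotations fixing $e$. We abbreviate the mixed area measure $S(K[i],D[n-i-1],\cdot)$ by $S_i(K,D,\cdot)$.

\begin{thm}[{\cite[Thm.~A and Cor.~C]{BHO}}]\label{thm:BHO}
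Let $n\ge3$ and let $\varphi\in\Val_i$ be zonal.
\begin{enumerate}
\item[(a)] There is $g\in C[-1,1]$, called a \emph{kernel} of $\varphi$, such that
\[
\varphi(K)=\int_{\S^{n-1}}g(\pair ue)\,dS_i(K,D,u),\qquad K\in\K^n.
\]
\item[(b)] If $\varphi$ vanishes on all bodies in one $(i+1)$-dimensional subspace containing $e$, then $\varphi=0$.
\end{enumerate}
\end{thm}

If $\varphi$ is even, then $g$ may be replaced by its even part. For $x,x'\ge0$, consider the double cone $C=\conv(D\cup\{xe,-x'e\})$, and let $t=(1+x^2)^{-1/2}$ and $t'=(1+x'^2)^{-1/2}$. By \cite[Lem.~2.2]{BHO} and the valuation property,
\begin{equation}\label{eq:cone}
\int_{\S^{n-1}}g(\pair ue)\,dS_i(C,D,u)=\kappa_{n-1}\Big(\frac{g(t)}t+\frac{g(-t')}{t'}\Big).
\end{equation}
This formula also holds for $n=2$ and $i=1$, where it just lists the edge lengths of $C$.

By Kubota's formula and its variant for the disk (see \cite[Thm.~5.1]{BHO} or \cite[Sec.~3]{BOS}), we have, up to positive factors depending on $n$ and $i$,
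\begin{equation}\label{eq:classical}
h(\Mb K,e)=V(K[i],D[n-i]),\qquad h(\Pb K,e)=V(K[i],D[n-i-1],[-e,e]).
\end{equation}
Hence, these two valuations have positive multiples of $\sqrt{1-t^2}$ and of $|t|$ as kernels.

Every $\Phi\in\MVal_i$ is determined by the zonal valuation $K\mapsto h(\Phi K,e)$. By Theorem~\ref{thm:BHO}(a), the latter is also invariant under reflections fixing $e$. Thus $\Phi$ is $\OO(n)$ equivariant, and $\Phi(-K)=-\Phi K$. We will use two further standard facts (see \cite[Sec.~4]{HKS}): for all $K\in\K^n$,
\begin{equation}\label{eq:basic}
s(\Phi K)=0\qquad\text{and}\qquad V_1(\Phi K)=c_{n,i}\,r(\Phi)\,V_i(K),
\end{equation}
where $r(\Phi)$ is the radius of the ball $\Phi B^n$ and $c_{n,i}>0$.

\begin{lem}\label{lem:klain}
The numbers $a(\Phi)$ and $b(\Phi)$ in \eqref{eq:ab} are well defined and non-negative, they are the same for $\Phi$ and $\Phi^+$, and $a(\Phi)+b(\Phi)\ge r(\Phi)$.
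\end{lem}

\begin{proof}
On bodies in $F\in\Gr_{i,n}$, every element of $\Val_i$ is a multiple of $V_i$, by a theorem of Hadwiger. Hence, $\Phi Q=V_i(Q)Z$ for all $Q\subseteq F$, with a fixed body $Z$ that is invariant under $\OO(F)\times\OO(F^\perp)$. Directly from the definitions, $h(\Mb Q,\cdot)$ vanishes on $F^\perp$ and $h(\Pb Q,\cdot)$ vanishes on $F$. So if $V_i(Q)>0$, then $\Mb Q$ and $\Pb Q$ are centered balls in $F$ and $F^\perp$, of positive radius by \eqref{eq:basic}. Together with equivariance, this gives the first assertions and shows that $\Phi Q\subseteq a(\Phi)\Mb Q+b(\Phi)\Pb Q$. Now apply $V_1$ and use \eqref{eq:basic}.
\end{proof}

By an \emph{endomorphism} of a Euclidean space $E$ we mean a continuous, translation invariant, Minkowski additive, and $\OO(E)$ equivariant map $\Lambda:\K(E)\to\K(E)$. Besides $\J$, we need the even endomorphisms
\[
\Delta L=\tfrac12(L-L)\qquad\text{and}\qquad h(\Pi^EL,u)=\int_{\S(E)\cap u^\perp}h(L,v)\,dv,
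\]
where $dv$ is the invariant probability measure.

\begin{thm}\label{thm:endo}
Let $\Lambda$ be an endomorphism of $\R^k$.
\begin{enumerate}
\item[(a)] {\rm(\cite{Dor17,SW18})} If $k\ge3$, there is a zonal $f\in L^1(\S^{k-1})$ with $h(\Lambda L,\cdot)=S_1(L,\cdot)*f$ for all $L$, where $S_1(L,\cdot)$ is the area measure of order one.
\item[(b)] {\rm(\cite{Sch74b})} If $k=2$, there is a finite measure $\nu\ge0$ on $\SO(2)$ with $h(\Lambda L,\cdot)=\int h(\vartheta\J L,\cdot)\,d\nu(\vartheta)$ for all $L$.
\end{enumerate}
\end{thm}

Finally, $S_1(L,\cdot)=\Box\,h(L,\cdot)$ in the sense of distributions, where $\Box$ is the identity plus $\frac1{k-1}$ times the Laplacian of $\S^{k-1}$. This operator commutes with zonal convolutions. On functions of the polar angle $\theta$, it is given by
\begin{equation}\label{eq:box}
(k-1)\,\Box h=h''+h+(k-2)(h+h'\cot\theta).
\end{equation}

\section{Proof of Theorem~\ref{thm:A}}

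We begin with the reduction to degree one. Fix a $k$-dimensional subspace $E$ containing $e$, let $D_E=D\cap E$, and let $Q_0$ be a unit cube in the $(i-1)$-dimensional space $E^\perp$. For zonal $\varphi\in\Val_i$, for $\Phi\in\MVal_i$, and for $L\in\K(E)$, put
\[
\Red\varphi(L)=\lim_{\lambda\to\infty}\lambda^{1-i}\varphi(L+\lambda Q_0),\qquad
(\Red\Phi)L=\lim_{\lambda\to\infty}\lambda^{1-i}\,\Phi(L+\lambda Q_0)|E.
\]
For $y\ge0$, let $C_y=\conv(yD_E\cup\{\pm e\})$.

\begin{prop}\label{prop:red}
Both limits exist, and the following statements hold.
\begin{enumerate}
\item[(a)] If $\Red\varphi\ge0$ on $\K(E)$, then $\varphi\ge0$ on $\K^n$. For even $\varphi$, it suffices that $\Red\varphi(C_y)\ge0$ for all $y>0$.
\item[(b)] $\Red\Phi$ is an endomorphism of $E$, and it determines $\Phi$.
\item[(c)] There are $\gamma_1,\gamma_2>0$ such that $\Red\Mb=\gamma_1\Delta$ and $\Red\Pb=\gamma_2\Pi^E$.
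\end{enumerate}
\end{prop}

\begin{proof}
The measure $S_i(L+\lambda Q_0,D,\cdot)$ is a polynomial in $\lambda$. The coefficient of $\lambda^i$ vanishes because $\dim Q_0<i$, and that of $\lambda^{i-1}$ is $i\,S(L,Q_0[i-1],D[k-2],\cdot)$. By \cite[Thm.~5.3.1]{Sch14}, for every $K\in\K^n$,
\[
\binom nk V(K,L,D[k-2],Q_0[i-1])=V^E(K|E,L,D_E[k-2]),
\]
where the superscript indicates that we work in $E$. So this coefficient is a positive multiple of the measure $S_1^E(L,D_E,\cdot)$ on $\S(E)$. If $g$ is a kernel of $\varphi$, we obtain
\begin{equation}\label{eq:red}
\Red\varphi(L)=\gamma\int_{\S(E)}g(\pair ue)\,dS_1^E(L,D_E,u)
\end{equation}
with $\gamma>0$ depending only on $n$ and $i$.

If $\Red\varphi\ge0$, then \eqref{eq:cone}, applied in $E$, yields $g(t)/t\ge-g(-t')/t'$ for all $t,t'\in(0,1]$. Choose a number $c$ separating the two sides. Then $g(t)\ge ct$ on $[-1,1]$. Since $S_i(K,D,\cdot)$ is non-negative and annihilates linear functions, $\varphi\ge0$. If $g$ is even, then $\Red\varphi(C_y)$ is a positive multiple of $g(y/\sqrt{1+y^2})$, which gives the second part of (a).

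For $v\in\S(E)$, apply \eqref{eq:red} with the pole $v$ in place of $e$ to $K\mapsto h(\Phi K,v)$. By equivariance, the same kernel works for all $v$. Thus, the support functions in the definition of $(\Red\Phi)L$ converge pointwise, and hence the bodies converge. All properties of an endomorphism can be read off from \eqref{eq:red}. If $\Red\Phi=\Red\Psi$, then (a), applied to $\pm(h(\Phi\,\cdot,e)-h(\Psi\,\cdot,e))$, gives $\Phi=\Psi$.

Finally, (c) follows from \eqref{eq:classical} and \eqref{eq:red}, since $V^E(L,D_E[k-1])$ is proportional to the width of $L$ in direction $e$, and $V^E(L,D_E[k-2],[-e,e])$ to the mean width of $L|e^\perp$.
\end{proof}

The next lemma is the key step. It would be trivial for a monotone endomorphism. In general, it comes from the convexity of the bodies $\Lambda C_y$ at the pole.

\begin{lem}\label{lem:mono}
If $\Lambda$ is an even endomorphism of $E$, then $H(y)=h(\Lambda C_y,e)$ is non-decreasing on $[0,\infty)$.
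\end{lem}

\begin{proof}
If $k=2$, then $\Lambda L=\Lambda\Delta L$ is a Minkowski integral of rotated copies of $\Delta L$ by Theorem~\ref{thm:endo}(b), so $\Lambda$ is monotone.

Let $k\ge3$ and put $\alpha=k-2$. We may take the function $f$ in Theorem~\ref{thm:endo}(a) to be even. Let $\eta$ be a smooth zonal probability density on $\S(E)$, and set $\psi=\Box(f*\eta)$. This function is smooth, even, and zonal, and for all $L\in\K(E)$,
\begin{equation}\label{eq:smooth}
h(L,\cdot)*\psi=h(\Lambda L,\cdot)*\eta,\qquad S_1(L,\cdot)*\psi=S_1(\Lambda L,\cdot)*\eta\ge0.
\end{equation}
Define $\omega\in C^\infty[0,\pi/2]$ by requiring that $(\phi*\psi)(e)=\int_0^{\pi/2}\phi\,\omega\,d\theta$ for all even zonal $\phi$, written as functions of the polar angle. Up to a constant factor, $\omega=\psi\sin^\alpha\theta$.

Let $y=\cot\theta_0$ with $0<\theta_0<\pi/2$. The support function of $C_y$ is $\max\{|\cos\theta|,y\sin\theta\}$. It is linear on the two polar caps of radius $\theta_0$, and its derivative jumps by $y/\cos\theta_0$ at $\theta_0$. Between the caps, the right hand side of \eqref{eq:box} equals $\alpha y/\sin\theta$. Therefore, the inequality in \eqref{eq:smooth} for $L=C_y$, evaluated at $e$, reads
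\[
\frac{\omega(\theta_0)}{\cos\theta_0}+\alpha N(\theta_0)\ge0,\qquad\text{where}\quad N(\theta_0)=\int_{\theta_0}^{\pi/2}\frac{\omega(\theta)}{\sin\theta}\,d\theta.
\]
As $\theta_0$ was arbitrary, we have on $(0,\pi/2)$
\[
\Big(\frac{N}{\sin^\alpha\theta}\Big)'=-\frac{\omega+\alpha N\cos\theta}{\sin^{\alpha+1}\theta}\le0.
\]
Since $N(\pi/2)=0$, it follows that $N\ge0$.

Now consider
\[
H_\eta(y)=(h(\Lambda C_y,\cdot)*\eta)(e)=\int_0^{\pi/2}\max\{\cos\theta,y\sin\theta\}\,\omega(\theta)\,d\theta.
\]
Using $\omega=-N'\sin\theta$ and integrating by parts, we find
\[
H_\eta'(y)=\int_{\theta_0}^{\pi/2}\omega\sin\theta\,d\theta=N(\theta_0)\sin^2\theta_0+\int_{\theta_0}^{\pi/2}N\sin2\theta\,d\theta\ge0.
\]
If $\eta$ runs through an approximate identity, then $H_\eta\to H$ pointwise, and the claim follows.
\end{proof}

Let $\xi$ be the absolute value of one coordinate of a uniform random point of $\S^{k-2}$, and let $m=\E\,\xi$. For a unit vector $w\in E\cap e^\perp$, we have $h(\Pi^E[-e,e],w)=m$.

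\begin{lem}\label{lem:xi}
There are $t,T>0$, depending on $k$, such that
\[
t\,\P(\xi\ge t)\ge\frac\pi8\,m\qquad\text{and}\qquad\frac1T\Big(m-\frac8\pi\,\E\big[\xi\mathbf 1_{\{\xi>T\}}\big]\Big)\ge\frac15.
\]
\end{lem}

\begin{proof}
If $k=2$, then $\xi=1$ and we take $t=T=1$. Let $\alpha=k-2\ge1$. Then $\xi$ has the density $\alpha m(1-x^2)^{\alpha/2-1}$ on $(0,1)$, and
\[
m=m_\alpha=\frac{\Gamma(\frac{\alpha+1}2)}{\sqrt\pi\,\Gamma(\frac\alpha2+1)}.
\]
The sequence $m_\alpha$ decreases, $m_\alpha m_{\alpha-1}=2/(\pi\alpha)$, and $m_1=2/\pi$. Hence,
\[
4/\pi^2\le\alpha m^2\le2/\pi.
\]
If $\alpha=1$, then $t=1/2$ gives $t\,\P(\xi\ge t)=1/3\ge\pi m/8$. If $\alpha\ge2$, the density is at most $\alpha m$, so $t=1/(2\alpha m)$ gives $t\,\P(\xi\ge t)\ge1/(4\alpha m)\ge\pi m/8$.

Next, $\E[\xi\mathbf 1_{\{\xi>T\}}]=m(1-T^2)_+^{\alpha/2}\le m\exp(-\alpha T^2/2)$. For $T=9/(4\sqrt\alpha)$, the second expression in the lemma is therefore at least
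\[
\frac49\cdot\frac2\pi\Big(1-\frac8\pi\exp\Big(-\frac{81}{32}\Big)\Big)>0.22.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:endo}
Let $\Lambda$ be an even endomorphism of $E$, let $Z=\Lambda[-e,e]$, and put $a_0=h(Z,e)$ and $b_0=h(Z,w)/m$, where $w\in E\cap e^\perp$ is a unit vector. Then
\[
\max\Big\{a_0,\frac{b_0}5\,y\Big\}\le h(\Lambda C_y,e)\le a_0+\frac{8b_0}\pi\,y,\qquad y\ge0.
\]
\end{prop}

\begin{proof}
Let $H$ be as in Lemma~\ref{lem:mono}. Since $C_0=[-e,e]$, the function $H_0=H-a_0$ is non-negative and non-decreasing. This proves the lower bound $a_0$.

Let $v=e+yw$, and consider the Minkowski mean of the images of $[-v,v]$ under the stabilizer of $e$ in $\OO(E)$. At $u=u_1e+u'$ with $u'\perp e$, its support function equals
\[
\tfrac12\,\E\big(\big|u_1+y\xi|u'|\big|+\big|u_1-y\xi|u'|\big|\big)=\E\max\{|u_1|,y\xi|u'|\}=\E\,h(C_{y\xi},u).
\]
The functional $L\mapsto h(\Lambda L,e)$ is Minkowski additive, continuous, and invariant under the stabilizer. Thus,
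\[
\E\,H(y\xi)=h(\Lambda[-v,v],e)=h(Z,v),
\]
where the last step uses the reflection exchanging $e$ and $v/|v|$. As $Z$ is symmetric about $e^\perp$, the sublinearity of $h(Z,\cdot)$ gives
\begin{equation}\label{eq:avg}
b_0m\,y\le\E\,H(y\xi)\le a_0+b_0m\,y,\qquad y\ge0.
\end{equation}

Let $t$ and $T$ be as in Lemma~\ref{lem:xi}. By monotonicity and the right hand side of \eqref{eq:avg},
\[
H_0(y)\,\P(\xi\ge t)\le\E\,H_0(y\xi/t)\le b_0m\,y/t.
\]
Hence, $H_0(y)\le\frac8\pi b_0y$, which is the upper bound. This bound and monotonicity imply that
\[
H(y\xi/T)\le H(y)+\frac{8b_0y}{\pi T}\,\xi\mathbf 1_{\{\xi>T\}}.
\]
Taking expectations and using the left hand side of \eqref{eq:avg}, we arrive at
\[
H(y)\ge\frac{b_0y}T\Big(m-\frac8\pi\,\E\big[\xi\mathbf 1_{\{\xi>T\}}\big]\Big)\ge\frac{b_0}5\,y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $\Phi$ is even. Then $\Lambda=\Red\Phi$ is an even endomorphism of $E$. The box $Q=[-e,e]+Q_0$ spans an $i$-dimensional subspace which contains $e$ and is orthogonal to $w$. Since $\Phi([-e,e]+\lambda Q_0)=\lambda^{i-1}\Phi Q$, we have $\Lambda[-e,e]=\Phi Q|E$. The same holds for $\Mb$ and $\Pb$, so \eqref{eq:ab} and Proposition~\ref{prop:red}(c) give $a_0=\gamma_1a$ and $b_0=\gamma_2b$.

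Write $\varphi$, $\varphi_1$, and $\varphi_2$ for the even zonal valuations $h(\Phi\,\cdot,e)$, $h(\Mb\,\cdot,e)$, and $h(\Pb\,\cdot,e)$. Then $\Red\varphi_1(C_y)=\gamma_1$ and $\Red\varphi_2(C_y)=\gamma_2y$. By Proposition~\ref{prop:endo}, the images under $\Red$ of
\[
\varphi-a\varphi_1,\qquad\varphi-\frac b5\varphi_2,\qquad a\varphi_1+\frac{8b}\pi\varphi_2-\varphi
\]
are non-negative on every $C_y$. By Proposition~\ref{prop:red}(a), these three valuations are non-negative on $\K^n$, and \eqref{eq:A} follows by equivariance. For the last assertion, combine the two lower inclusions with the weights $1/6$ and $5/6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\Psi$ be $\Mb$ or $\Pb$. As in \cite{HKS}, polar coordinates, Jensen's inequality, and the uniqueness of the invariant probability measure on $\Gr_{i,n}$ give
\[
\vr(\Psi^\circ K)^n=\frac1{n\kappa_n}\int_{\S^{n-1}}h(\Psi K,u)^{-n}\,du\le\kappa_i^n\int_{\Gr_{i,n}}V_i(K|F)^{-n}\,dF=\frac{\kappa_n^n}{A_{n-i}(K)^n}.
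\]
By Lemma~\ref{lem:klain}, $\max\{a,b/5\}\ge(a+b)/6\ge1/6$. So $\Phi^+K\supseteq\frac16\Psi K$ for one of the two choices of $\Psi$. Together with \cite{MY}, this proves the second statement.

The Rogers--Shephard inequality yields $\vr(\Phi K)\ge\frac12\vr(\Phi^+K)$. Moreover, Kuperberg \cite{Kup} proved that $\vr(L)\vr(L^\circ)\ge\frac12$ for every origin-symmetric convex body $L$ with non-empty interior. Thus, the first statement follows from the second one, applied to $\Phi^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

We first show that the mean section body of a flat cone has the origin very close to its boundary. This estimate will also produce the unbounded volume products in the next section.

\begin{lem}\label{lem:flat}
For $0<\varepsilon<1$, let $K_\varepsilon=\conv(D\cup\{\varepsilon e\})$. There are $c,C>0$, depending only on $n$ and $i$, such that
\[
h(\Mb K_\varepsilon,-e)=c\,\varepsilon\qquad\text{and}\qquad h(\M_kK_\varepsilon,-e)\le C\varepsilon^k.
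\]
\end{lem}

\begin{proof}
The first claim is \eqref{eq:cone} for the kernel $\sqrt{1-t^2}$.

Almost every $k$-flat $F$ that meets $K_\varepsilon$ meets its interior. For such $F$, let $F_0$ be the parallel linear subspace and let $X=x(K_\varepsilon\cap F,G)$. Since $0\le\pair\cdot e\le\varepsilon$ on $K_\varepsilon$, \eqref{eq:steiner} gives
\[
h(\J(K_\varepsilon\cap F),-e)\le\E\pair Xe\le\varepsilon\,\P(\pair Xe>0).
\]
We can write $G=v+z$, where $v$ is an outer normal of $K_\varepsilon$ at $X$ and $z\in F_0^\perp$. Almost surely, $v\neq0$. If $\pair Xe>0$, then $v$ is also an outer normal at the apex, which means that $|v-\pair vee|\le\varepsilon\pair ve$. In this case, $e$ has distance at most $\varepsilon$ from the subspace $W=F_0^\perp+\spn\{G\}$.

The last condition depends on $F$ only through $F_0$, and the translates of $F_0$ that meet $K_\varepsilon$ have measure at most $\kappa_{n-k}$. If $F_0$ is uniformly distributed, then $W^\perp$ is uniformly distributed in $\Gr_{k-1,n}$. The probability that the projection of $e$ onto $W^\perp$ has length at most $\varepsilon$ is $O(\varepsilon^{k-1})$. Integrating over $F$ proves the second claim.
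\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P=\spn\{e,w\}$ for a unit vector $w\in E\cap e^\perp$. Every endomorphism $\Lambda$ of $E$ induces an endomorphism $\Lambda_PL=(\Lambda L)|P$ of $P$. The latter determines $\Lambda$: this is trivial for $k=2$, and for $k\ge3$ it follows from Theorem~\ref{thm:BHO}(b), applied in $E$ in degree one.

Now let $\Lambda=\Red\Phi$, and let $\nu$ be a measure representing $\Lambda_P$ as in Theorem~\ref{thm:endo}(b). We identify rotations with their angles. Evaluating $\Lambda[-e,e]$ as in the proof of Theorem~\ref{thm:A}, we get
\[
\int|\cos\theta|\,d\nu(\theta)=\gamma_1a(\Phi),\qquad\int|\sin\theta|\,d\nu(\theta)=\gamma_2m\,b(\Phi).
\]

(i) If $b(\Phi)=0$, then $\nu$ is concentrated on $\{0,\pi\}$. Hence, $\Red\Phi$ is a non-negative combination of $\J$ and $-\J$. It remains to identify these two maps as reductions.

The operator $\M_k$ sends bodies in a subspace to bodies in the same subspace, so $b(\M_k)=0$. Thus, $\Red\M_k=p_0\J+q_0(-\J)$, where $p_0,q_0\ge0$ are not both zero. If both were positive, then $(\Red\M_k)L\supseteq2\min\{p_0,q_0\}\Delta L$ for all $L$. Proposition~\ref{prop:red} would then give $\M_kK\supseteq c\,\Mb K$ for some $c>0$ and all $K$. Since $k\ge2$, this contradicts Lemma~\ref{lem:flat}. So $\Red\M_k$ and $\Red(-\M_k)$ are, in some order, positive multiples of $\J$ and $-\J$. As $\Red$ is injective, (i) follows.

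(ii) If $a(\Phi)=0$, then $\Lambda_PL=p\,\vartheta\J L+q\,\vartheta^{-1}\J L$, where $\vartheta$ is the rotation by $\pi/2$. Conjugation with a reflection leaves $\Lambda_P$ unchanged and interchanges $p$ and $q$. Averaging the two expressions yields $\Lambda_P=(p+q)\vartheta\Delta$. The same argument applies to $\Pb$, with a positive factor. Therefore, $\Phi$ is a multiple of $\Pb$, and the factor is $b(\Phi)$ by \eqref{eq:ab}.

(iii) Let $a(\Phi),b(\Phi)>0$. The upper inclusion follows from \eqref{eq:basic}. The valuation $h(\Mb\,\cdot,e)+h(\Pb\,\cdot,e)$ has a strictly positive kernel, while $V_i$ has a bounded one. By Theorem~\ref{thm:A}, there is thus $c_0>0$ such that $\Phi^+K\supseteq c_0V_i(K)B^n$ for all $K$. Consequently, the bodies $\Phi K/V_i(K)$ with $\dim K\ge i$ belong to the compact family of convex bodies in $CB^n$ with Steiner point $0$ and minimal width at least $2c_0$. Each member of this family contains $0$ in its interior. By compactness, they all contain a fixed ball $cB^n$.
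\end{proof}

\section{Existence of extremals}

In this section, $\Phi\in\MVal_i$ is not identically $\{0\}$, and $K$ has non-empty interior. By Theorem~\ref{thm:A} and \eqref{eq:basic}, the origin is then an interior point of $\Phi K$. So $\mathcal P_\Phi$ is finite, positive, continuous, and invariant under translations and dilations.

We write $\lesssim$ for inequalities up to factors independent of $K$, and $\asymp$ if they hold in both directions. Let $r_1\ge\dots\ge r_n$ be the semiaxes of the John ellipsoid of $K$, with directions $e_1,\dots,e_n$, and put
\[
\rho=r_1\cdots r_i,\qquad\tau_j=\min\{1,r_j/r_i\},\qquad E_j=\spn\{e_1,\dots,e_j\}.
\]
Then $V_i(K)\asymp\rho$ and $V_n(K)\asymp r_1\cdots r_n$.

\begin{lem}\label{lem:polar}
We have
\[
V_n\big((\Mb K)^\circ\big)\lesssim\rho^{-n}\prod_{j=1}^n\tau_j^{-1}\qquad\text{and}\qquad V_n\big((\M_kK)^\circ\big)\lesssim\rho^{-n}\prod_{j=1}^n\tau_j^{-k}.
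\]
\end{lem}

\begin{proof}
For every $j$, the body $K$ contains a translate of an $i$-dimensional ellipsoid of volume $\kappa_i\rho\tau_j$ whose span contains $e_j$. The monotone operator $\Mb$ maps this ellipsoid to a ball in its span, of radius proportional to $\rho\tau_j$. Hence, $\Mb K$ contains the points $\pm c\rho\tau_je_j$ for some $c>0$. This proves the first estimate and shows that
\begin{equation}\label{eq:width}
h(\Mb K,u)\gtrsim\rho\tau_j,\qquad u\in\S(E_j).
\end{equation}

For the second estimate, let $C$ be a $k$-dimensional convex body of diameter $d(C)$, and let $w(C,u)$ be its width in direction $u\in\S^{n-1}$. The random vector $X_C=x(C,G)-s(C)$ has mean zero and takes values in $\J C$. Thus,
\begin{equation}\label{eq:zonoid}
h(\J C,u)\ge\E\pair{X_C}u_+=\tfrac12\,\E|\pair{X_C}u|.
\end{equation}
We claim that
\begin{equation}\label{eq:margin}
\E|\pair{X_C}u|\gtrsim w(C,u)^k\,d(C)^{1-k}
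\end{equation}
with a constant depending only on $k$. Projecting $u$ onto the subspace parallel to $C$ changes neither side. Rescaling this projection to unit length increases the right hand side by at least the same factor as the left. So we may assume that $u$ is parallel to $C$. For a unit vector $v$ parallel to $C$ and any $x\in C$,
\[
\pair{x-x(C,v)}u\le\pair{x-x(C,v)}{u-v}\le d(C)\,|u-v|.
\]
Hence, with probability $\gtrsim(w(C,u)/d(C))^{k-1}$, the number $\pair{x(C,G)}u$ is within $w(C,u)/4$ of the maximum of $\pair\cdot u$ on $C$. The same is true for the minimum. On one of these two events, $|\pair{X_C}u|\ge w(C,u)/4$, which proves \eqref{eq:margin}.

Define an origin-symmetric convex body $Z$ by $h(Z,u)=\frac12\int\E|\pair{X_{K\cap F}}u|\,dF$. By \eqref{eq:zonoid}, $Z\subseteq\M_kK$. The integral $\int w(K\cap F,u)\,dF$ is a positive multiple of $h(\Mb K,u)$, and Crofton's formula gives
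\[
\int d(K\cap F)\,dF\le\int V_1(K\cap F)\,dF\asymp V_i(K)\asymp\rho.
\]
By \eqref{eq:margin}, H\"older's inequality, and \eqref{eq:width},
\[
h(Z,u)\gtrsim h(\Mb K,u)^k\rho^{1-k}\gtrsim\rho\,\tau_j^k,\qquad u\in\S(E_j).
\]
Thus, $Z^\circ\cap E_j$ has diameter $\lesssim\rho^{-1}\tau_j^{-k}$. Among parallel sections of an origin-symmetric convex body, the central one has the largest volume. Therefore,
\[
V_j(Z^\circ\cap E_j)\lesssim\rho^{-1}\tau_j^{-k}\,V_{j-1}(Z^\circ\cap E_{j-1}),\qquad j=1,\dots,n.
\]
Multiplying these inequalities and using $(\M_kK)^\circ\subseteq Z^\circ$ completes the proof.
\end{proof}

\begin{lem}\label{lem:exist}
Suppose that $V_n(\Phi^\circ K)\lesssim\rho^{-n}\prod_j\tau_j^{-d}$ for an integer $0\le d\le i$. Then $\mathcal P_\Phi$ is bounded. If $d<i$, then $\mathcal P_\Phi$ has a maximizer.
\end{lem}

\begin{proof}
By assumption,
\[
\mathcal P_\Phi(K)\lesssim\prod_{j>i}\bigg(\Big(\frac{r_i}{r_j}\Big)^d\prod_{l\le i}\frac{r_j}{r_l}\bigg)\le\prod_{j>i}\ \prod_{l\le i-d}\frac{r_j}{r_l}.
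\]
The right hand side is at most $1$, and at most $r_n/r_1$ if $d<i$. In the latter case, take a maximizing sequence with centered John ellipsoids and $r_1=1$. Then $r_n$ stays bounded away from zero. By Blaschke's selection theorem, a subsequence converges to a body with non-empty interior, which is a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We go through the alternatives of Theorem~\ref{thm:B}. If $a(\Phi)$ and $b(\Phi)$ are positive, then Lemma~\ref{lem:exist} applies with $d=0$. If $\Phi$ is a multiple of $\Pb$, then balls are maximizers by the Lutwak--Petty projection inequalities (see \cite{HKS}). So let $\Phi=p\,\M_k+q\,(-\M_k)$.

Suppose first that $pq=0$. After scaling and reflecting, $\Phi=\M_k$. By Lemmas~\ref{lem:polar} and~\ref{lem:exist}, $\mathcal P_\Phi$ is bounded if $k\le i$ and has a maximizer if $k<i$. Note that $k=i$ means $n=2i-1$. Now let $k>i$, that is, $i\le n/2$. The bodies $\M_kK_\varepsilon$ from Lemma~\ref{lem:flat} are uniformly bounded. Their polars therefore contain a fixed multiple of $D$, as well as the point $-C^{-1}\varepsilon^{-k}e$. Consequently,
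\[
\mathcal P_\Phi(K_\varepsilon)\gtrsim\varepsilon^{i-k}\to\infty\qquad\text{as }\varepsilon\to0.
\]

Suppose next that $p,q>0$. Then $\Phi K$ contains $\min\{p,q\}(\M_kK-\M_kK)$, which is a fixed positive multiple of $\Mb K$. So Lemma~\ref{lem:exist} applies with $d=1$. Hence, $\mathcal P_\Phi$ is bounded, and it has a maximizer if $i\ge2$. If $i=1$ and $p=q$, then ellipsoids are maximizers by the Blaschke--Santal\'o and Brunn--Minkowski inequalities. This proves (i) and (iii).

It remains to show that there is no maximizer if $i=1$, $p,q>0$, and $\delta=p-q\ne0$. We may assume that $p+q=1$. For $z\in K$, the body $pK-qK-\delta z$ contains $\min\{p,q\}(K-K)$. Thus,
\[
f_K(z)=V_n\big((pK-qK-\delta z)^\circ\big)\,V_n(K)
\]
is a continuous and strictly convex function on $K$. For every invertible linear map $T$, we have by \eqref{eq:steiner}
\[
\mathcal P_\Phi(TK)=f_K\big(T^{-1}s(TK)\big)=f_K\big(\E\,x(K,T^{\mathsf T}G)\big).
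\]
Suppose that $h(K,\cdot)$ is differentiable at $\pm u$, and let $T$ tend to the orthogonal projection onto $\spn\{u\}$. By dominated convergence, the last argument of $f_K$ tends to $Y_K(u)=\frac12(x(K,u)+x(K,-u))$. Therefore,
\begin{equation}\label{eq:sup}
f_K(Y_K(u))\le\sup\mathcal P_\Phi.
\end{equation}

If $K$ is a maximizer, then the right hand side equals $f_K(s(K))=f_K(\E\,Y_K(G))$. By strict convexity, $Y_K$ is then constant almost everywhere. Since $Y_K$ is the gradient of the odd part of $h(K,\cdot)$, the body $K$ is centrally symmetric. Then $\Phi K=\J K$ is origin-symmetric, and $\sup\mathcal P_\Phi\le\kappa_n^2$ by the Blaschke--Santal\'o inequality.

On the other hand, let $L=\conv(B^n\cup\{e/\cos\varepsilon\})$ for small $\varepsilon>0$. If the unit vector $u$ makes the angle $\varepsilon/2$ with $e$, then $z=Y_L(u)=\frac12(e/\cos\varepsilon-u)$ satisfies $|z|\asymp\varepsilon$. The support function of $pL-qL$ differs from $1$ by $O(\varepsilon^2)$, and only on two caps of measure $O(\varepsilon^{n-1})$. Since $V_n(L)\ge\kappa_n$, there is $c>0$ such that
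\[
f_L(z)\ge\frac{\kappa_n}n\int_{\S^{n-1}}(1-\delta\pair zv)^{-n}\,dv-O(\varepsilon^{n+1})\ge\kappa_n^2+c\,\varepsilon^2-O(\varepsilon^{n+1}).
\]
By \eqref{eq:sup}, $\sup\mathcal P_\Phi>\kappa_n^2$. Hence, there is no maximizer, which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHO} L.~Brauner, G.~C.~Hofst\"atter, and O.~Ortega-Moreno, \emph{The Klain approach to zonal valuations}, arXiv:2410.18651.

\bibitem{BOS} L.~Brauner, O.~Ortega-Moreno, and F.~E.~Schuster, \emph{Radon transforms of projection functions and Aleksandrov--Fenchel inequalities}, arXiv:2610.18268.

\bibitem{CFLXX} S.~Chen, Y.~Feng, Y.~Li, D.~Xi, and L.~Xu, \emph{Petty's conjectured projection inequality in dimension three}, preprint, 2026.

\bibitem{Dor17} F.~Dorrek, \emph{Minkowski endomorphisms}, Geom. Funct. Anal. \textbf{27} (2017), 466--488.

\bibitem{Goo98} P.~Goodey, \emph{Radon transforms of projection functions}, Math. Proc. Cambridge Philos. Soc. \textbf{123} (1998), 159--168.

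\bibitem{GW92} P.~Goodey and W.~Weil, \emph{The determination of convex bodies from the mean of random sections}, Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992), 419--430.

\bibitem{HKS} G.~C.~Hofst\"atter, P.~Kniefacz, and F.~E.~Schuster, \emph{Affine quermassintegrals and even Minkowski valuations}, arXiv:2410.23720.

\bibitem{HS} G.~C.~Hofst\"atter and F.~E.~Schuster, \emph{Blaschke--Santal\'o inequalities for Minkowski and Asplund endomorphisms}, Int. Math. Res. Not. IMRN (2023), no.~2, 1378--1419.

\bibitem{Kid06} M.~Kiderlen, \emph{Blaschke- and Minkowski-endomorphisms of convex bodies}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5539--5564.

\bibitem{Kno} J.~Knoerr, \emph{Zonal valuations on convex bodies}, preprint, 2024.

\bibitem{Kup} G.~Kuperberg, \emph{From the Mahler conjecture to Gauss linking integrals}, Geom. Funct. Anal. \textbf{18} (2008), 870--892.

\bibitem{Lud02} M.~Ludwig, \emph{Projection bodies and valuations}, Adv. Math. \textbf{172} (2002), 158--168.

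\bibitem{Lud05} M.~Ludwig, \emph{Minkowski valuations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4191--4213.

\bibitem{MY} E.~Milman and A.~Yehudayoff, \emph{Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. \textbf{36} (2023), 1061--1101.

\bibitem{OAI} OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OMS} O.~Ortega-Moreno and F.~E.~Schuster, \emph{Fixed points of Minkowski valuations}, Adv. Math. \textbf{392} (2021), Paper No.~108017.

\bibitem{Sch74a} R.~Schneider, \emph{Equivariant endomorphisms of the space of convex bodies}, Trans. Amer. Math. Soc. \textbf{194} (1974), 53--78.

\bibitem{Sch74b} R.~Schneider, \emph{Bewegungs\"aquivariante, additive und stetige Transformationen konvexer Bereiche}, Arch. Math. \textbf{25} (1974), 303--312.

\bibitem{Sch14} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

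\bibitem{Schu07} F.~E.~Schuster, \emph{Convolutions and multiplier transformations of convex bodies}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5567--5591.

\bibitem{SW18} F.~E.~Schuster and T.~Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. \textbf{20} (2018), 1851--1884.

\end{thebibliography}

\end{document}
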